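\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{fullpage}
\usepackage{hyperref}

\let\le\leqslant
\let\ge\geqslant
\newtheorem{theoremA}{Theorem}
\renewcommand{\thetheoremA}{\Alph{theoremA}}
\newtheorem{corA}[theoremA]{Corollary}
\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[equation]{Definition}
\newtheorem{rem}[equation]{Remark}
\newtheorem{example}[equation]{Example}

\newcommand{\nc}{\newcommand}
\nc{\ov}{\overline}
\nc{\la}{\lambda}
\nc{\al}{\alpha}
\nc{\be}{\beta}
\nc{\bZ}{\mathbb Z}
\nc{\kk}{\Bbbk}
\nc{\Mat}{\mathsf{Mat}}
\nc{\hb}{\mathsf{hbs}}
\nc{\bY}{\mathbf Y}
\nc{\bD}{\mathbf D}
\nc{\bK}{\mathbf K}
\nc{\bW}{\mathbf W}
\nc{\bU}{\mathbf U}
\nc{\bM}{\mathbf M}
\nc{\ba}{\mathbf a}
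\nc{\bc}{\mathbf c}
\nc{\bd}{\mathbf d}
\nc{\cD}{\mathcal D}
\nc{\cF}{\mathcal F}
\nc{\cO}{\mathcal O}
\nc{\hG}{\widehat\Gamma}
\nc{\dom}{\trianglelefteq}
\nc{\ndom}{\ntrianglelefteq}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\Tor}{Tor}

\begin{document}

\title{Cauchy identities for periodic staircase matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Feigin, Khoroshkin and Makedonskyi filtered the symmetric algebra of a space of staircase matrices by tensor products of Demazure and van der Kallen modules. We extend their theorem from Borel subalgebras to Iwahori algebras, and from characteristic zero to an arbitrary commutative ring. The staircase is replaced by any graded lattice of Laurent polynomial matrices that is stable under the left and right Iwahori algebras. Each subquotient of the right standard filtration is the tensor product of a generalized global Weyl module and a finite-dimensional affine van der Kallen module, with weights matched by a cyclic half-bubble-sort. The original theorem is the part of degree zero. We also describe the left standard filtration, obtain $q$-Cauchy identities for all these lattices, and extend to them the filtration of Feigin, Makedonskyi and Orr. Finally, we show that linearity is not needed: the same description holds for the closure of every double Iwahori orbit of matrices.
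\end{abstract}

\maketitle
{\small\tableofcontents}

\setcounter{section}{-1}
\section{Introduction}

The product $\prod_{i\le n,\,j\le m}(1-x_iy_j)^{-1}$ is the character of the symmetric algebra of the space of $n\times m$ matrices. Cauchy's expansion $\sum_\la s_\la(x)s_\la(y)$ of this product reflects the decomposition of the algebra under $\mathfrak{gl}_n\times\mathfrak{gl}_m$. If one keeps only the upper triangular matrices, then only the two Borel subalgebras act. The Schur polynomials give way to key polynomials $\kappa_\al(x)$ and opposite Demazure atoms $a^\al(y)$ \cite{Las}, and the direct sum gives way to a filtration that goes back to van der Kallen \cite{vdK}.

After truncated triangles had been treated in \cite{AE,AGL}, Feigin, Khoroshkin and Makedonskyi \cite{FKM} considered arbitrary staircases, that is, matrices whose $j$-th column is supported in the first $n_j$ rows, where $n_1\le\dots\le n_m$. Their main theorem says that, in characteristic zero, the nonzero subquotients of the right standard filtration of the symmetric algebra are
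\begin{equation}\label{eq:FKM}
D_{\hb(\ov d)}\otimes K^{op}_{\ov d}.
\end{equation}
Here $D$ and $K^{op}$ are left Demazure and right van der Kallen modules, $\ov d$ runs over the admissible compositions, and $\hb$ is the half-bubble-sort. They also described the left standard filtration. Khoroshkin and Makedonskyi \cite{KhM} later derived the resulting identities from a Howe duality. Pena \cite{Pe} proved the identity attached to \eqref{eq:FKM} by the RSK correspondence and extended it to skew shapes.

Less is known for matrices with polynomial entries. Put $H_n=\mathfrak b_n\oplus z\Mat_{n\times n}[z]$; this is the Iwahori algebra. In characteristic zero, a Cauchy filtration was constructed for the space of all polynomial matrices in \cite{FKM1}, and for $H_n$ itself by Feigin, Makedonskyi and Orr \cite{FMO2}. The related highest weight categories for Iwahori and parahoric algebras are studied in \cite{FKMO,FKM2}. These two spaces are the analogues of the rectangle and of the triangle. We treat all shapes, and we do so in all characteristics.

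A \emph{periodic staircase} is a collection of integers $\ov n=(n_1\le\dots\le n_m)$ with $n_m\le n_1+n$. Its diagram is $\bY_{\ov n}=\{(i,j):\ 1\le j\le m,\ i\in\bZ,\ i\le n_j\}$. We identify row $i-n$ with $z$ times row $i$. The cells of the diagram then span a space $L_{\ov n}\subset\Mat_{n\times m}[z^{\pm1}]$, and every nonzero proper graded $H_n$-$H_m$-subbimodule has this form. We study the divided power algebra $\Gamma(L_{\ov n})$. It is the graded dual of the ring of polynomial functions, and it is the symmetric algebra in characteristic zero. The Borel subalgebra of an affine Lie algebra contains the degree operator. To let this operator act on both sides, we put
\[
\hG(L_{\ov n})=\bigoplus_{a,b\in\bZ}\Gamma(L_{\ov n})_{a-b},
\]
where the subscript is the degree in $z$. Left weights are now pairs $\ba=(\al,a)$, and right weights are pairs $\bd=(\ov d,b)$. The Cherednik order extends to such pairs. It defines left and right standard filtrations, whose subquotients we denote by $\gr^l_\ba$ and $\gr^r_\bd$.

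Two families of modules appear in the answer. Consider the polynomial $H_n$-modules that are generated by a vector of weight $\al$ and have all their weights in the convex hull of $S_n\al$. The largest one, $\bW_\al$, is the polynomial counterpart of the generalized global Weyl modules of \cite{FMO1,Ka}. Killing all its extremal weight vectors except the generator gives a finite-dimensional module $\bK_\al$. The components of degree zero of $\bW_\al$ and $\bK_\al$ are $D_\al$ and $K_\al$. The weights are matched by a rule that parks the entries of $\ov d$ on a circle with $n$ places (Definition~\ref{def:hbs}). The rule returns a composition $\hb(\ov d)$ and an integer $\omega(\ov d)$, and we put $\hb(\ov d,b)=(\hb(\ov d),b+\omega(\ov d))$. Let $\ell(\ov d)$ be the number of nonzero entries of $\ov d$.

\begin{theoremA}[Theorem \ref{thm:right}]\label{A}
Over any commutative ring, for every periodic staircase $\ov n$ and every $\bd=(\ov d,b)$, there is an isomorphism of bimodules
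\[
\gr^r_\bd\hG(L_{\ov n})\simeq
\begin{cases}
\bW_{\hb(\bd)}\otimes\bK^{op}_{\bd},&\ell(\ov d)\le n,\\
0,&\ell(\ov d)>n.
\end{cases}
\]
\end{theoremA}

For an ordinary staircase, the part $a=b=0$ of Theorem~\ref{A} is \eqref{eq:FKM}, now over any ring. The characters $\kappa_\al(x;q)$ of $\bW_\al$ and $a^{\ov d}(y;q)$ of $\bK^{op}_{\ov d}$ are explicit combinations of specialized nonsymmetric Macdonald polynomials, see \eqref{eq:qkeys}.

\begin{corA}[Corollary \ref{cor:Cauchy}]\label{B}
With the convention $x_{i-n}=qx_i$ one has
\[
\prod_{(i,j)\in\bY_{\ov n}}\frac1{1-x_iy_j}
=\sum_{\ell(\ov d)\le n}q^{\omega(\ov d)}\,\kappa_{\hb(\ov d)}(x;q)\,a^{\ov d}(y;q).
\]
\end{corA}

The next statement extends the description of the left filtration in \cite{FKM}. We write $\hb^\tau$ and $\omega^\tau$ for the parking rule of the transposed staircase.

\begin{theoremA}[Theorem \ref{thm:left}]\label{C}
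Over any field, $\gr^l_\ba\hG(L_{\ov n})\simeq\bW_\ba\otimes\bK^{op}_{\ov n,\ba}$. The right module $\bK^{op}_{\ov n,\ba}$ is nonzero if and only if $\hb(\hb^\tau(\ba))$ is defined and equals $\ba$. In this case it is a quotient of $\bW^{op}_{\hb^\tau(\ba)}$, and it is filtered by the modules $\bK^{op}_\bd$ with $\hb(\bd)=\ba$, each taken once.
\end{theoremA}

One may also filter $\Gamma(L_{\ov n})$ itself, using the usual Cherednik order on right weights. The standard objects are then right modules $\bU_{\ov d}$ with characters proportional to $E_{\ov d}(y;q^{-1},\infty)$. Let $A_{\ov d}$ be the endomorphism algebra of $\bU_{\ov d}$.

\begin{theoremA}[Theorem \ref{thm:FMO}]\label{D}
Over any field, the $\ov d$-th subquotient of this filtration is $\bM_{\ov d}\otimes_{A_{\ov d}}\bU_{\ov d}$. The left module $\bM_{\ov d}$ is zero if $\ell(\ov d)>n$, and is a quotient of $\bW_{\hb(\ov d,0)}$ otherwise. It is free over $A_{\ov d}$, and its fibre has the character
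$\sum_{\al:\ \hb^\tau(\al)\le\ov d}\,q^{\omega^\tau(\al)}\ch\bK_\al$, where $\le$ is the Bruhat order.
\end{theoremA}

For $L_{\ov n}=H_n$ in characteristic zero this is the filtration of \cite[Theorem 1]{FMO2}. Our last theorem removes the assumption that the set of matrices is a linear space.

\begin{theoremA}[Theorem \ref{thm:orbits}]\label{E}
Let $\kk$ be algebraically closed, and let $Z$ be the closure of the double Iwahori orbit of a matrix of rank $r\ge1$ in $\Mat_{n\times m}(\kk((z)))$. Let $\Gamma(Z)$ be the graded dual of the reduced coordinate ring of $Z$. Then $\gr^r_\bd\hG(Z)\simeq\bW_{\hb_Z(\bd)}\otimes\bK^{op}_\bd$ if $\ell(\ov d)\le r$, and $\gr^r_\bd\hG(Z)=0$ otherwise. Here $\hb_Z$ is an explicit composite of cyclic half-bubble-sorts.
\end{theoremA}

Our arguments use neither \eqref{eq:FKM} nor the filtration of \cite{FMO2}. The main outside inputs are the geometry of Schubert varieties in the affine Grassmannian and the Mimachi--Noumi identity \cite{MN}. The Pieri rule for key polynomials, on which \cite{FKM} relies, is replaced by a recursion that builds level one Demazure flags in every characteristic. This recursion combines the Knop--Sahi recurrence with Lascoux's idea \cite{Las} of adding cells to a diagram by Demazure operators. We then identify the multiplicity spaces by reading homomorphisms as equivariant polynomial maps. In this language each step of the parking rule is a step of Gaussian elimination.

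Section~\ref{sec:comb} introduces the staircases, the parking rule and the polynomials. Section~\ref{sec:Dem} constructs the flags and presentations that we need. Theorem~\ref{A} is proved in Section~\ref{sec:right}, Theorems~\ref{C} and~\ref{D} in Section~\ref{sec:left}, and Theorem~\ref{E} in Section~\ref{sec:orbits}. Appendix~\ref{sec:ex} contains examples.

\section{Combinatorics}\label{sec:comb}

We work over a field $\kk$, except at the end of the proof of Theorem~\ref{thm:right}. All maps and filtrations in our theorems commute with extension of the field, so in the proofs $\kk$ is algebraically closed.

\subsection{Periodic staircases}
Extend the standard basis $e_1,\dots,e_n$ of $\kk^n$ to a basis of $\kk[z^{\pm1}]^n$ by $e_{i-n}=ze_i$. For $p\in\bZ$ let $V_p$ be the span of the $e_i$ with $i\le p$. Then $H_n$ is the algebra of matrices preserving all the $V_p$. For $i,j\in\bZ$ let $v_{i,j}\in\Mat_{n\times m}[z^{\pm1}]$ be the matrix that sends $e_j$ to $e_i$ and kills the $e_{j'}$ with $j'\not\equiv j\pmod m$. Thus $v_{i+n,j+m}=v_{i,j}$ and $zv_{i,j}=v_{i-n,j}$. All these spaces are graded by the degree in $z$.

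We extend a periodic staircase $\ov n$ to a non-decreasing sequence by $n_{j+m}=n_j+n$, and we put
\[
L_{\ov n}=\mathrm{span}\{v_{i,j}:\ i\le n_j\}.
\]
As a left $H_n$-module it is $V_{n_1}\oplus\dots\oplus V_{n_m}$. If $0\le n_j\le n$ for $j=1,\dots,m$, it is the sum of the ordinary space of staircase matrices and $z\Mat_{n\times m}[z]$.

A graded $H_n$-$H_m$-subbimodule of $\Mat_{n\times m}[z^{\pm1}]$ is spanned by some of the $v_{i,j}$, and together with $v_{i,j}$ it contains $v_{i-1,j}$ and $v_{i,j+1}$. Hence the nonzero proper ones are exactly the spaces $L_{\ov n}$. The \emph{transposition} $v_{i,j}\mapsto v_{m+1-j,\,n+1-i}$ preserves degrees, reverses products and preserves the Iwahori algebras. It therefore takes periodic staircases to periodic staircases, and left modules to right modules.

\subsection{The cyclic half-bubble-sort}

\begin{dfn}\label{def:hbs}
Let $\ov d\in\bZ_{\ge0}^m$ and $\ell(\ov d)\le n$. Go through the indices $j$ with $d_j>0$ in the order of non-increasing $d_j$. For each of them let $p_j$ be the largest integer $p\le n_j$ that is not congruent modulo $n$ to an integer chosen earlier. Define $\hb(\ov d)\in\bZ_{\ge0}^n$ and $\omega(\ov d)\in\bZ$ by
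\[
\prod_{j:\,d_j>0}x_{p_j}^{d_j}=q^{\omega(\ov d)}x^{\hb(\ov d)},\qquad x_{i-n}=qx_i .
\]
\end{dfn}

The result does not depend on how ties are broken; this will follow from Proposition~\ref{prop:top}. For $\al\in\bZ^n_{\ge0}$ with $\ell(\al)\le m$ there is a transposed rule. The rows $i$ with $\al_i>0$ are taken in the order of non-increasing $\al_i$, and row $i$ receives the least $p_i$ with $i\le n_{p_i}$ whose class modulo $m$ is still free. Then $\prod y_{p_i}^{\al_i}=q^{\omega^\tau(\al)}y^{\hb^\tau(\al)}$, where $y_{j+m}=qy_j$. We put $\hb^\tau(\al,a)=(\hb^\tau(\al),a-\omega^\tau(\al))$.

\begin{example}
Let $n=3$, $\ov n=(1,1,3)$ and $\ov d=(1,3,2)$. We get $p_2=1$, then $p_3=3$, and then $p_1=-1$. So $\hb(\ov d)=(3,1,2)$ and $\omega(\ov d)=1$.
\end{example}

For an ordinary staircase, $\omega(\ov d)=0$ means that all $p_j$ are positive. A parking description of the half-bubble-sort of \cite{FKM} in this situation was given by Pena \cite{Pe}.

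\subsection{Orders and polynomials}
Let $\al_+$ be the partition obtained by sorting a composition $\al$, and let $\dom$ be the dominance order. The notation $\be\le\al$ means that $\be_+=\al_+$ and that $\be$ is below $\al$ in the Bruhat order, in which $\al_+$ is the least element. In the \emph{Cherednik order}, $\be\prec\al$ if $\be_+\lhd\al_+$ or $\be<\al$. An \emph{affine weight} is a pair of a composition and an integer. We put $(\be,b)\prec(\al,a)$ if
\[
\be_+\lhd\al_+,\qquad\text{or}\quad \be_+=\al_+\ \text{and}\ b>a,\qquad\text{or}\quad b=a\ \text{and}\ \be<\al .
\]

Let $E_\be(x;q,t)$ be the nonsymmetric Macdonald polynomials in the conventions of \cite{HHL}. Thus $E_\be$ is $x^\be$ plus a combination of the $x^\gamma$ with $\gamma\prec\be$. At $t=0$ the identity of Mimachi and Noumi \cite[Theorem 2.1]{MN} reads as follows (see \cite[(1.1)]{FMO2}):
\begin{equation}\label{eq:MN}
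\prod_{1\le i\le j\le n}\frac1{1-x_iy_j}\prod_{1\le i,j\le n}\frac1{(qx_iy_j;q)_\infty}
=\sum_{\be\in\bZ^n_{\ge0}}E_\be(x;q,0)\,F_\be(y).
\end{equation}
Here $F_\be(y)=c_\be(q)E_\be(y;q^{-1},\infty)$, and $c_\be(q)$ is the product of $(1-q^{\mathrm{leg}(s)+1})^{-1}$ over the cells $s$ of $\be$ with $\mathrm{arm}(s)=0$. Define $a_\al(x;q)$ and $\kappa^\al(y;q)$ by
\begin{equation}\label{eq:qkeys}
\sum_{\al\le\be}a_\al(x;q)=E_\be(x;q,0),\qquad \kappa^\al(y;q)=\sum_{\be\ge\al}F_\be(y).
\end{equation}
The functions $a^\al$ and $\kappa_\al$ are obtained from $a_{w_0\al}$ and $\kappa^{w_0\al}$ by reversing the order of the variables, where $w_0$ reverses a composition.

\section{Demazure modules and standard filtrations}\label{sec:Dem}

\subsection{Flags and truncations}
Let $\Gamma^N(L)=(L^{\otimes N})^{S_N}$ and $\Gamma(L)=\bigoplus_N\Gamma^N(L)$. We fix $N$ and consider only compositions of $N$; accordingly $\Gamma$ usually stands for $\Gamma^N$. The graded algebra $R_n=\Gamma^N(H_n)$ has a basis of divided power monomials in the $v_{i,j}$. It contains the orthogonal idempotents $1_\al=\prod_i v_{i,i}^{(\al_i)}$, whose sum is $1$. The space $\Gamma(L_{\ov n})$ is an $R_n$-$R_m$-bimodule. In characteristic zero $R_n$ is a quotient of the enveloping algebra of the Lie algebra $H_n$.

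By a \emph{module} we mean a graded $R_n$-module whose components are finite-dimensional and vanish in sufficiently negative degrees. The shift $M\langle a\rangle$ raises degrees by $a$. A vector of degree $a$ in $1_\al M$ has weight $\al$ and affine weight $(\al,a)$, and it contributes $q^ax^\al$ to $\ch M$. In a right module, a vector of degree $a$ in $M1_\al$ has affine weight $(\al,-a)$ and contributes $q^ay^\al$.

Left multiplication by a monomial other than the $1_\al$ increases the \emph{height} $na-\sum i\al_i$ of an affine weight. So in a module generated by one weight vector, the generator spans the space of least height. We say that such a module has \emph{relations} of certain weights if it is a quotient of $R_n1_\al\langle a\rangle$ by a submodule generated by vectors of these weights.

A \emph{flag} of $M$ is a descending chain of graded submodules from $M$ to $0$, indexed by an ordinal, with intersections taken at limit ordinals. In each degree it has finitely many steps. A $\Delta$-flag is a flag whose subquotients are shifts of members of a family $\Delta$.

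For a set $\Theta$ of affine weights, let $\cF^\Theta M$ be the submodule generated by the vectors with weights in $\Theta$, and let $\tau_\Theta M=M/\cF^\Theta M$. The functor $\tau_\Theta$ is right exact. For a partition $\la$ we write $\tau_\la$ when $\Theta=\{(\be,b):\be_+\ndom\la\}$, and we call $M$ \emph{$\la$-bounded} if $\tau_\la M=M$. The subquotients of the \emph{standard filtration} are
\[
\gr_\ba M=\cF^{\{\bc\,\not\prec\,\ba\}}M\big/\cF^{\{\bc\,\not\preceq\,\ba\}}M .
\]
The next two lemmas are versions of familiar facts about highest weight categories.

\begin{lem}\label{lem:flag}
Let $M'\subset M$. Suppose that $M/M'$ has a flag in which every subquotient either \textup{(a)} has no weights in $\Theta$, or \textup{(b)} is cyclic, with generator and relations of weights in $\Theta$. Then $\tau_\Theta M'\to\tau_\Theta M$ is injective, and its cokernel $\tau_\Theta(M/M')$ has a flag formed by the subquotients of type \textup{(a)}.
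\end{lem}

\begin{proof}
The part of $\tau_\Theta M$ of degree at most $a$ depends only on the part of $M$ of degree at most $a$, where the flag is finite. So it is enough to treat a flag with one subquotient $Q$. In case (a) we have $\cF^\Theta M=\cF^\Theta M'$, and the claim follows. In case (b) the extension $0\to\tau_\Theta M'\to M/\cF^\Theta M'\to Q\to0$ splits. Indeed, a lift of the generator satisfies the relations, because $\tau_\Theta M'$ has no weights in $\Theta$. Since $\tau_\Theta Q=0$, we get $\tau_\Theta M=\tau_\Theta M'$.
\end{proof}

Call a family $\{\Delta_\ba\}$ of left or of right modules, closed under shifts, \emph{standard} if $\Delta_\ba$ is generated by a vector of weight $\ba$, its other weights are $\prec\ba$, and it has relations of weights $\succ\ba$. Lemma~\ref{lem:flag} applies to $\Delta$-flags for every upper set $\Theta$. In particular, the functors $\gr_\ba$ are exact on modules with $\Delta$-flags.

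\begin{lem}\label{lem:std}
Let $\Delta$ be a standard family and let $M$ have a $\Delta$-flag. Let $\Theta\not\ni\ba$ and $\Theta\cup\{\ba\}$ be upper sets. Then $\cF^{\Theta\cup\{\ba\}}M/\cF^\Theta M\simeq(\tau_\Theta M)_\ba\otimes\Delta_\ba$, naturally in $M$. The weight space $(\tau_\Theta M)_\ba$ does not depend on $\Theta$, and its dimension is the multiplicity of $\Delta_\ba$ in the flag.
\end{lem}

\begin{proof}
The subquotient is generated by $(\tau_\Theta M)_\ba$. It has no weights $\succ\ba$, since these lie in $\Theta$. Hence it is a quotient of $(\tau_\Theta M)_\ba\otimes\Delta_\ba$. By Lemma~\ref{lem:flag} its character is $\ch\Delta_\ba$ times the multiplicity of $\Delta_\ba$. This gives the dimension and the isomorphism. It also shows that the surjection $(\tau_{\{\bc\succ\ba\}}M)_\ba\to(\tau_\Theta M)_\ba$ is bijective.
\end{proof}

\subsection{Level one Demazure modules}
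The Iwahori group $I=I_n$ is the group of units of the $z$-adic completion of $H_n$. For a module $M$, an element $h\in I$ acts by $h^{\otimes N}$ on each quotient $M/M_{>a}$. These operators span the image of $R_n$, so $I$ and $R_n$ have the same graded submodules and the same homomorphisms. In this subsection and the next we work with graded $I$-modules, by which we mean graded spaces as above with compatible rational actions of $I\rtimes\mathbb G_m$ on the quotients $M/M_{>a}$.

For $1\le i<n$ let $P_i\subset GL_n(\kk[[z]])$ be the minimal parahoric subgroup containing $I$ and $s_i$, so that $P_i/I=\mathbb P^1$. Define
\[
\cD_iM=H^0(P_i/I,M^*)^*,\qquad \cD^1_iM=H^1(P_i/I,M^*)^* .
\]
The underlying spaces depend only on the action of a Borel subgroup of $SL_2$, so they are computed in each degree separately. The Demazure functor $\cD_i$ is right exact. It preserves the exactness of $0\to M'\to M\to M''\to0$ if $\cD_i^1M''=0$. Both functors commute with tensoring by a $P_i$-module \cite[I.4.8]{Ja}, and there is a natural map $M\to\cD_iM$.

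The matrix $\rho:e_i\mapsto e_{i+1}$ normalizes $I$. Let $M^\rho$ be the space $M$ on which $h$ acts as $\rho^{-1}h\rho$. A vector of affine weight $(\al,a)$ in $M$ is given the affine weight $((\al_n,\al_1,\dots,\al_{n-1}),a-\al_n)$ in $M^\rho$. Then $V_p^\rho\simeq V_{p+1}$.

For a composition $\al$ let $X_\al$ be the closure, in the affine Grassmannian, of the $I$-orbit of the lattice $\bigoplus_iz^{1-\al_i}\kk[[z]]e_i$. Its points are lattices $\Lambda$ containing $\Lambda_0=z\kk[[z]]^n$. Let $\cO(1)$ be the ample line bundle with fibre $\det(\Lambda/\Lambda_0)^*$, and put
\[
\bD_\al=H^0(X_\al,\cO(1))^* .
\]
Evaluation at the base point is a vector of weight $\al$. It generates $\bD_\al$ because the orbit is dense, and we put it in degree zero.

We use the following facts, which hold in every characteristic. Schubert varieties in the affine Grassmannian of $GL_n$ are normal. Intersections of unions of Schubert varieties are reduced. Sections of $\cO(1)$ extend from such a union to any larger one. These follow from normality and compatible Frobenius splitting; see \cite{Ma,Fa,PR} and \cite[\S\S1.2, 1.6]{BK}. The next proposition collects their standard consequences.

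\begin{prop}\label{prop:D}
\begin{enumerate}
\item Up to a shift, $(V_1/V_0)\otimes\bD_\al^\rho\simeq\bD_{(\al_n+1,\al_1,\dots,\al_{n-1})}$.
\item One has $\cD_i\bD_\al=\bD_{s_i\al}$ if $\al_i>\al_{i+1}$, and $\cD_i\bD_\al=\bD_\al$ otherwise. The map $\bD_\al\to\cD_i\bD_\al$ is injective, and $\cD^1_i\bD_\al=0$.
\item One has $\ch\bD_\al=E_\al(x;q,0)$. The part of this polynomial with exponents in $S_n\al$ is $\sum_{\be\le\al}x^\be$.
\item The module $\bD_\al$ has a flag with subquotients $\bD_\be/\sum_{\gamma<\be}\bD_\gamma$, one for each $\be\le\al$.
\end{enumerate}
\end{prop}

\begin{proof}
Part (1) comes from the isomorphism of Schubert varieties $\Lambda\mapsto\rho\Lambda$.

In (2), the variety $X_\al$ is $P_i$-stable if $\al_i\le\al_{i+1}$. Otherwise $P_i\times^IX_\al\to X_{s_i\al}$ is a proper birational map onto a normal variety. In both cases $\bD_\al^*$ is a quotient of the $P_i$-module $(\cD_i\bD_\al)^*$, so its first cohomology on $\mathbb P^1$ vanishes.

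On characters, (1) and (2) are the Knop--Sahi recurrence at $t=0$. This gives the first claim of (3), which is due to Sanderson \cite{Sa}. For $\be\le\al$ we have $\bD_\be\subset\bD_\al\subset\bD_{w_0\al_+}$, and the last module has a symmetric character. Together with triangularity this gives the second claim.

For (4) we recall Deodhar's lemma \cite{De}: in a coset of a parabolic subgroup of a Coxeter group, the set of elements lying above a given element is empty or has a least member. We apply it to $S_n$ inside the affine Weyl group. For any composition $\delta$, it shows that the set of $\gamma\in S_n\al$ with $X_\delta\subset X_\gamma$ is empty or has a least member. Let $\Sigma\not\ni\be$ and $\Sigma\cup\{\be\}$ be lower sets in $S_n\al$. It follows that
$X_\be\cap\bigcup_{\gamma\in\Sigma}X_\gamma=\bigcup_{\gamma<\be}X_\gamma$.
This intersection is reduced and sections extend. Hence the quotient of $\bD_\be+\sum_{\gamma\in\Sigma}\bD_\gamma$ by $\sum_{\gamma\in\Sigma}\bD_\gamma$ is $\bD_\be/\sum_{\gamma<\be}\bD_\gamma$.
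\end{proof}

By (2), if $M$ has a $\bD$-flag, then $\cD_iM$ has a $\bD$-flag, $\cD_i^1M=0$, and $M\to\cD_iM$ is injective.

\subsection{Products of divided powers}
For a collection of integers $\ov p$ and a composition $\ov d$ of the same length, put
\[
T(\ov p,\ov d)=\bigotimes_j\Gamma^{d_j}(V_{p_j}).
\]
Then $\Gamma(L_{\ov n})1_{\ov d}=T(\ov n,\ov d)$ and $R_n1_\al=T((1,\dots,n),\al)$. Replacing $p_j$ by $p_j-n$ amounts to the shift $\langle d_j\rangle$.

\begin{prop}\label{prop:Pieri}
Every module $T(\ov p,\ov d)$ has a $\bD$-flag.
\end{prop}

\begin{proof}
For $d>0$ there is an exact sequence, dual to multiplication by a linear form:
\begin{equation}\label{eq:corner}
0\to\Gamma^d(V_{p-1})\to\Gamma^d(V_p)\to(V_p/V_{p-1})\otimes\Gamma^{d-1}(V_p)\to0 .
\end{equation}
The space $V_p$ is a $P_i$-module when $p\not\equiv i\pmod n$, and $(V_{i+1}/V_i)^*$ defines the bundle $\cO(-1)$ on $P_i/I$. So for $p=i+1$ both $\cD_i$ and $\cD_i^1$ kill the last term of \eqref{eq:corner}, and we obtain
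\begin{equation}\label{eq:step}
\cD_i\Gamma^d(V_i)=\Gamma^d(V_{i+1}).
\end{equation}

We use induction on $N$, the case $N=0$ being trivial. Call $T=T(\ov p,\ov d)$ \emph{normalized} if $d_j>0$ and $1\le p_j\le n$ for all $j$. Up to a shift we may assume this, and then $T$ lies in non-negative degrees. Choose $j$ with the least $p_j$, and put $\cD=\cD_{p_j-1}\cdots\cD_1$. Let $T'$ and $T''$ be obtained from $T$ by replacing $p_j$ with $1$ and with $0$. The other tensor factors are $P_i$-modules for $i<p_j$, so \eqref{eq:step} gives $T=\cD T'$.

By \eqref{eq:corner}, the quotient $T'/T''$ has the form $(V_1/V_0)\otimes Y^\rho$, where $Y$ is a product of divided powers of total degree $N-1$. By induction and Proposition~\ref{prop:D}(1), it has a $\bD$-flag. Hence $\cD T''$ is a submodule of $T$, and the quotient has a $\bD$-flag.

Now $T''$ is a normalized module shifted by $d_j\ge1$. The same construction gives a submodule of $T''$ with a $\bD$-flag on the quotient, and $\cD$ carries it to a submodule of $\cD T''$ with the same property. Continuing, we obtain a chain $T\supset T_1\supset T_2\supset\cdots$ in which every consecutive quotient has a $\bD$-flag. Each $T_s$ is obtained by Demazure functors from a module lying in degrees $\ge s$, so it also lies in degrees $\ge s$. Thus $\bigcap T_s=0$, and the flags concatenate to a flag of $T$.
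\end{proof}

\subsection{Weyl modules and van der Kallen modules}

\begin{dfn}
Let $\la=\al_+$. The \emph{generalized global Weyl module} is $\bW_\al=\tau_\la(R_n1_\al)$. The \emph{affine van der Kallen module} $\bK_\al$ is the quotient of $\bW_\al$ by the submodule generated by all vectors of affine weights $(\be,b)\ne(\al,0)$ with $\be_+=\la$.
\end{dfn}

The right modules $\bW_\al^{op}$ and $\bK_\al^{op}$ are defined in the same way from $1_\al R_n$. They are the transposes of $\bW_{w_0\al}$ and $\bK_{w_0\al}$. When the index is an affine weight, we mean the shift whose generator has that affine weight.

\begin{prop}\label{prop:WK}
\begin{enumerate}
\item The module $\bD_\al$ is a quotient of $R_n1_\al$. It has relations of weights $(\be,b)$ with $\be\succeq\al$, and with $b>0$ whenever $\be_+=\al_+$. For every upper set $\Theta$ of compositions,
\begin{equation}\label{eq:chR}
\ch\tau_{\Theta\times\bZ}R_n=\sum_{\be\notin\Theta}E_\be(x;q,0)F_\be(y).
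\end{equation}
\item One has $\bK_\al=\bD_\al/\sum_{\be<\al}\bD_\be$ and $\ch\bK_\al=a_\al(x;q)$. The right modules $\bK^{op}_\ba$ form a standard family.
\item The module $\bW_\al$ has a $\bD$-flag, and $\ch\bW_\al=\kappa_\al(x;q)$. The left modules $\bW_\ba$ form a standard family.
\end{enumerate}
\end{prop}

\begin{proof}
(1) The left side of \eqref{eq:MN} is the character of $\Gamma(H_n)$, and the $E_\be(x;q,0)$ are linearly independent. So the graded multiplicity of $\bD_\be$ in a $\bD$-flag of $R_n1_\al$ is the coefficient of $y^\al$ in $F_\be$. It vanishes unless $\be\succeq\al$. The top subquotient is $\bD_\al$, as one sees by comparing the weights of least height. The kernel of $R_n1_\al\to\bD_\al$ is generated by lifts of the generators of the other subquotients. None of these lifts has weight $(\be,0)$ with $\be\ge\al$, since the height of such a weight does not exceed that of $(\al,0)$. This proves the claim about relations. Now Lemma~\ref{lem:flag} applies to $\bD$-flags and to $\Theta\times\bZ$, which gives \eqref{eq:chR}.

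(2) Put $Q=\bD_\al/\sum_{\be<\al}\bD_\be$. By Proposition~\ref{prop:D}(3), all weights $\be$ of $Q$ except that of the generator satisfy $\be_+\lhd\la$. So $Q$ is a quotient of $\bK_\al$. By (1), it has relations of weights $(\be,b)$ of three kinds: $\be_+\rhd\la$; or $\be_+=\la$ and $b>0$; or $b=0$ and $\be<\al$. All of them hold in $\bK_\al$, so $Q=\bK_\al$. The character follows from Proposition~\ref{prop:D}(4). Transposition reverses the Bruhat order and the sign of the second component of an affine weight. Therefore $\bK_\ba^{op}$ has relations of weights $\succ\ba$.

(3) By Lemma~\ref{lem:flag} and the proof of (1), the module $\bW_\al$ has a flag formed by $\bD_\al$ and by some modules $\bD_\be\langle b\rangle$ with $\be\ge\al$ and $b>0$. So its weights are $\preceq(\al,0)$. The same flag is obtained if one kills in $R_n1_\al$ only the weights with $\be_+\rhd\la$. Hence $\bW_\al$ has relations of these weights. Finally, $\tau_\la R_n$ is the quotient of $R_n$ by the two-sided ideal generated by the $1_\be$ with $\be_+\ndom\la$, so $\bW_\al^{op}=1_\al\tau_\la R_n$. The coefficient of $x^\al$ in \eqref{eq:chR} gives $\ch\bW^{op}_\al=\kappa^\al(y;q)$, and it remains to transpose.
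\end{proof}

\section{The bimodule of periodic staircase matrices and the right standard filtration}\label{sec:right}

\subsection{Equivariant polynomial maps}
Let $M$ be a finite-dimensional module. A homomorphism $T(\ov p,\ov d)\to M$ of any degree can be evaluated on the tensors $\bigotimes_ju_j^{\otimes d_j}$. This identifies finite sums of such homomorphisms with $I$-equivariant polynomial maps
\[
f:\prod\nolimits_jV_{p_j}\to M
\]
that are homogeneous of degree $d_j$ in $u_j$. Here the spaces $V_p$ are completed $z$-adically, and a polynomial depends on finitely many coordinates.

\begin{lem}\label{lem:dom}
If $M$ is $\la$-bounded and $f\ne0$, then $\ov d_+\dom\la$.
\end{lem}

\begin{proof}
Choose a point $u$ with $f(u)\ne0$ and a set $J$ of indices. Every $\kk((z))$-subspace of $\kk((z))^n$ can be moved to a coordinate subspace by an element of $I$. Indeed, intersect it with $\kk[[z]]^n$, make its reduction modulo $z$ a coordinate subspace by an upper triangular matrix, and finish with a matrix congruent to $1$ modulo $z$. So we may assume that the vectors $u_j$, $j\in J$, are supported in a set $J'$ of at most $|J|$ rows.

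Multiply these vectors by a scalar $t$. Then $f(u)$ is multiplied by $t^{\sum_{j\in J}d_j}$. On the other hand, by equivariance under the diagonal torus, the component of $f$ of weight $\be$ has degree $\be_i$ in the coordinates of row $i$. Its degree in $t$ is therefore at most $\sum_{i\in J'}\be_i\le\la_1+\dots+\la_{|J|}$.
\end{proof}

\begin{cor}\label{cor:sides}
The truncations $\tau_\la\Gamma(L_{\ov n})$ for the left and for the right action coincide.
\end{cor}

\begin{proof}
The left truncation is a bimodule, and its right weight spaces are the modules $\tau_\la T(\ov n,\ov d)$. By Lemma~\ref{lem:dom}, applied to their finite-dimensional quotients, they vanish unless $\ov d_+\dom\la$. So the left truncation is a quotient of the right one. The converse follows by transposition.
\end{proof}

The next lemma accounts for the parking rule: when two columns collide, the one with the smaller exponent gives way.

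\begin{lem}\label{lem:park}
Let $\la=\ov d_+$. Suppose that $j\ne k$, $p_j\equiv p_k\pmod n$ and $d_j\ge d_k$. Let $\ov p'$ be obtained from $\ov p$ by decreasing $p_k$ by one. Then the inclusion induces an isomorphism $\tau_\la T(\ov p',\ov d)\to\tau_\la T(\ov p,\ov d)$.
\end{lem}

\begin{proof}
After a shift we may assume that $p_j=p_k=p$. We write $u$ and $v$ for the $j$-th and $k$-th arguments, and we omit the others. Let $M$ be finite-dimensional and $\la$-bounded. It is enough to show that restriction from $V_p\times V_p$ to $V_p\times V_{p-1}$ is a bijection on equivariant polynomial maps to $M$ of degrees $(d_j,d_k)$. By Lemma~\ref{lem:dom},
\begin{equation}\label{eq:vanish}
\text{an equivariant polynomial map to $M$ of degrees $(d_j+s,\,d_k-s)$, $s\ge1$, is zero.}
\end{equation}
Let $\xi$ be the coefficient of $e_p$ on $V_p$. The rational function $\theta=\xi(v)/\xi(u)$ is $I$-invariant, and $v-\theta u\in V_{p-1}$.

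Let $f$ be defined on $V_p\times V_p$. By \eqref{eq:vanish}, the coefficient of $t^s$ in $f(u,v+tu)$ vanishes for $s\ge1$. So $f(u,v)=f(u,v-\theta u)$, and restriction is injective.

Conversely, let $f'$ be defined on $V_p\times V_{p-1}$, and put $f(u,v)=f'(u,v-\theta u)$. This is an equivariant rational map of degrees $(d_j,d_k)$ that extends $f'$. It has the form $\sum_i\theta^if_i(u,v)$ with polynomial $f_i$. Suppose that it has a pole of order $s\ge1$ along $\xi(u)=0$. Expand $f$ in powers of the coordinate $\xi(u)$. Only the terms with $i\ge s$ contribute to the coefficient of $\xi(u)^{-s}$, so this coefficient is divisible by $\xi(v)^s$. Hence the restriction of $\theta^{-s}f$ to $\xi(u)=0$ is a nonzero polynomial map on $V_{p-1}\times V_p$. It is equivariant and has degrees $(d_j+s,d_k-s)$, which contradicts \eqref{eq:vanish}. Thus $f$ is a polynomial.
\end{proof}

\begin{prop}\label{prop:top}
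Let $\la=\ov d_+$. If $\ell(\ov d)>n$, then $(\tau_\la\Gamma(L_{\ov n}))1_{\ov d}=0$. Otherwise
\[
(\tau_\la\Gamma(L_{\ov n}))1_{\ov d}\simeq\bW_{\hb(\ov d)}\langle\omega(\ov d)\rangle ,
\]
and the generator is the class of $\prod_jv_{p_j,j}^{(d_j)}$, with $p_j$ as in Definition~\ref{def:hbs}.
\end{prop}

\begin{proof}
The left side is $\tau_\la T(\ov n,\ov d)$. If $\ell(\ov d)>n$, then no $\be\in\bZ_{\ge0}^n$ satisfies $\be_+\dom\la$, so it vanishes. Otherwise lower the $n_j$ to the $p_j$ one unit at a time, in the order of Definition~\ref{def:hbs}. Before each step the moving index is congruent to an index that is already parked and has a weakly larger exponent. So Lemma~\ref{lem:park} gives $\tau_\la T(\ov p,\ov d)\simeq\tau_\la T(\ov n,\ov d)$. The $p_j$ are distinct modulo $n$, and hence $T(\ov p,\ov d)=R_n1_{\hb(\ov d)}\langle\omega(\ov d)\rangle$.
\end{proof}

\subsection{The right standard filtration}
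For a graded bimodule $B$ put $\widehat B=\bigoplus_{a,b}B_{a-b}$. An element of degree $s$ sends the summand $(a,b)$ to $(a+s,b)$ when it acts on the left, and to $(a,b-s)$ when it acts on the right. A vector of $1_\al B1_{\ov d}$ in the summand $(a,b)$ has left affine weight $(\al,a)$ and right affine weight $(\ov d,b)$. Thus $\widehat B$ is a direct sum of shifts of the left modules $B1_{\ov d}$, and also of shifts of the right modules $1_\al B$. We apply the functors of Section~\ref{sec:Dem} to each summand. The results are bimodules, since the two actions commute.

\begin{thm}\label{thm:right}
Let $\kk$ be any commutative ring and $\bd=(\ov d,b)$. If $\ell(\ov d)\le n$, then $\gr^r_\bd\hG(L_{\ov n})\simeq\bW_{\hb(\bd)}\otimes\bK^{op}_\bd$. Otherwise $\gr^r_\bd\hG(L_{\ov n})=0$.
\end{thm}

\begin{proof}
First let $\kk$ be an algebraically closed field. Write $\hG=\hG(L_{\ov n})$ and $\la=\ov d_+$. Each right module $1_\al\Gamma(L_{\ov n})$ is the transpose of a product of divided powers. By Propositions~\ref{prop:Pieri}, \ref{prop:D}(4) and~\ref{prop:WK}(2) it has a $\bK^{op}$-flag, and $\bK^{op}$ is a standard family. The naturality in Lemma~\ref{lem:std} gives an isomorphism of bimodules
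\[
\gr^r_\bd\hG\simeq M\otimes\bK^{op}_\bd ,
\]
where the left module $M$ is the space of right weight $\bd$ in $\tau_{\{\bc\not\preceq\bd\}}\hG$.

The module $M$ is a quotient of the space of right weight $\bd$ in the right truncation $\tau_\la\hG$. By Lemma~\ref{lem:flag}, this truncation keeps the subquotients $\bK^{op}_{(\ov c,b')}$ with $\ov c_+\dom\la$. Among them only $\bK^{op}_\bd$ has the weight $\bd$. So in each left affine weight both spaces have dimension equal to the multiplicity of $\bK_\bd^{op}$. Hence $M=(\tau_\la\Gamma(L_{\ov n}))1_{\ov d}\langle b\rangle$, and the theorem follows from Corollary~\ref{cor:sides} and Proposition~\ref{prop:top}.

Now let $\kk=\bZ$. The modules $\bW_\ba$, $\bK_\bd^{op}$ and $\tau_\Theta\hG$, for an upper set $\Theta$ of right weights, are cokernels and so commute with base change. Their weight spaces (for both actions, in the last case) are finitely generated groups. By Proposition~\ref{prop:WK}, Lemma~\ref{lem:flag} and the case already proved, the dimensions of these spaces are the same over all algebraically closed fields. Hence the groups are free. Being the kernel of a surjection between two such truncations, $\gr_\bd^r\hG$ is also free and commutes with base change.

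Its character shows that the monomial of Proposition~\ref{prop:top} satisfies the defining relations of $\bW_{\hb(\bd)}$ on the left and of $\bK^{op}_\bd$ on the right. We obtain a map $\bW_{\hb(\bd)}\otimes\bK^{op}_\bd\to\gr^r_\bd\hG$. It is bijective over every algebraically closed field, hence over $\bZ$, and hence over every commutative ring.
\end{proof}

\begin{rem}\label{rem:total}
Refine $\prec$ to any total order. By Lemma~\ref{lem:std}, the subbimodules $\cF^\Theta\hG$, for $\Theta$ an upper set of this order, form a filtration with the subquotients $\gr^r_\bd\hG$. A given affine weight occurs in only finitely many $\bK^{op}_\bd$. So by Lemma~\ref{lem:flag} the filtration is finite on each right affine weight space. In particular, $\Gamma(L_{\ov n})1_{\ov d}$ has a finite $\bW$-flag. By transposition, $1_\al\Gamma(L_{\ov n})$ has a finite $\bW^{op}$-flag.
\end{rem}

The part $b=0$ of $\hG$ is $\Gamma(L_{\ov n})$. Taking its character and summing over $N$, we obtain the right Cauchy identity.

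\begin{cor}\label{cor:Cauchy}
With $x_{i-n}=qx_i$ one has
\[
\prod_{(i,j)\in\bY_{\ov n}}\frac1{1-x_iy_j}
=\sum_{\ell(\ov d)\le n}q^{\omega(\ov d)}\,\kappa_{\hb(\ov d)}(x;q)\,a^{\ov d}(y;q).
\]
\end{cor}

\begin{rem}
Let $1\le n_1\le\dots\le n_m=n$. The part $a=b=0$ of $\hG$ is the divided power algebra of the ordinary staircase. Since $\Gamma(L_{\ov n})$ has no negative degrees, our filtration induces on this part the right standard filtration of \cite{FKM}. The component of degree zero of $\bW_\al$ surjects onto the classical Demazure module $D_\al$ and has the same character $E_\al(x;0,0)$, so the two are equal. Likewise the component of degree zero of $\bK_\al$ is $K_\al$. Theorem~\ref{thm:right} thus gives $D_{\hb(\ov d)}\otimes K^{op}_{\ov d}$ if $\omega(\ov d)=0$, and zero otherwise. Comparison with \eqref{eq:FKM} confirms that $\omega(\ov d)=0$ exactly for the admissible $\ov d$, and that the two meanings of $\hb$ then agree.
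\end{rem}

\section{The left standard filtration and further Cauchy identities}\label{sec:left}

\subsection{Generalized van der Kallen modules}
Let $\bK^{op}_{\ov n,\ba}$ be the space of left weight $\ba=(\al,a)$ in $\gr^l_\ba\hG(L_{\ov n})$. It is a right module.

\begin{thm}\label{thm:left}
One has $\gr^l_\ba\hG(L_{\ov n})\simeq\bW_\ba\otimes\bK^{op}_{\ov n,\ba}$. The module $\bK^{op}_{\ov n,\ba}$ has a finite flag formed by the $\bK^{op}_\bd$ with $\hb(\bd)=\ba$, each taken once. It is nonzero if and only if $\ell(\al)\le m$ and $\hb(\hb^\tau(\ba))=\ba$, and then it is a quotient of $\bW^{op}_{\hb^\tau(\ba)}$.
\end{thm}

\begin{proof}
By Remark~\ref{rem:total} the left summands of $\hG$ have $\bW$-flags, and $\bW$ is a standard family. So Lemma~\ref{lem:std} gives the tensor decomposition.

The functor $\gr^l_\ba$ is exact on modules with $\bW$-flags. It fixes $\bW_\ba$ and kills the other members of the family. Apply it to the filtration of Remark~\ref{rem:total}, and take the space of left weight $\ba$. This produces the required flag. The flag is finite, because for each $\ov d$ at most one $b$ satisfies $\hb(\ov d,b)=\ba$.

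Finally, $\bK^{op}_{\ov n,\ba}$ is a quotient of the space of left weight $\ba$ in $\tau_{\al_+}\hG$. By the transpose of Proposition~\ref{prop:top}, this space is $\bW^{op}_{\hb^\tau(\ba)}$ if $\ell(\al)\le m$, and zero otherwise. If the quotient is nonzero, then the top subquotient of its flag is $\bK^{op}_{\hb^\tau(\ba)}$, so $\hb(\hb^\tau(\ba))=\ba$. The converse is clear from the flag.
\end{proof}

\subsection{The filtration by compositions}
In this subsection $R=R_m$, and $\Theta$ denotes a set of compositions, taken in all degrees. For a right module $M$ put $\gr_{\ov d}M=\cF^{\{\ov c\,\not\prec\,\ov d\}}M/\cF^{\{\ov c\,\not\preceq\,\ov d\}}M$. Define
\[
\bU_{\ov d}=\tau_{\{\ov c\,\not\preceq\,\ov d\}}(1_{\ov d}R),\qquad A_{\ov d}=\bU_{\ov d}1_{\ov d}=\mathrm{End}(\bU_{\ov d}).
\]
The algebra $A_{\ov d}$ is the sum of $\kk$ and its part $A_{\ov d}^+$ of positive degree.

\begin{lem}\label{lem:U}
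The module $\bU_{\ov d}$ has character $F_{\ov d}(y)$ and relations of weights $\succ\ov d$. The module $\bW^{op}_{\ov c}$ has a flag formed by the $\bU_{\ov d}$ with $\ov d\ge\ov c$, each taken once.
\end{lem}

\begin{proof}
The space $\cF^\Theta R$ is the two-sided ideal generated by the idempotents indexed by $\Theta$, so it is the same for both actions. Let $\Theta\not\ni\ov d$ and $\Theta\cup\{\ov d\}$ be upper sets, and put $R'=\tau_\Theta R$. By \eqref{eq:chR}, the character of $1_{\ov d}R'$ is $F_{\ov d}(y)$. The least possible $\Theta$ is $\{\ov c\succ\ov d\}$. Hence $1_{\ov d}R'=\bU_{\ov d}$ for every such $\Theta$, which proves the first assertion.

The subquotient $\cF^{\Theta\cup\{\ov d\}}/\cF^\Theta$ of $1_{\ov c}R$ is $1_{\ov c}R'1_{\ov d}R'$. Let $\ov c_+=\ov d_+$. By \eqref{eq:chR} and Proposition~\ref{prop:D}(3), its character is $F_{\ov d}(y)$ if $\ov c\le\ov d$, and zero otherwise. By Proposition~\ref{prop:WK}(1), the left module $R'1_{\ov d}/R'1_{\ov d}A^+_{\ov d}$ is a quotient of $\bD_{\ov d}$. In $\bD_{\ov d}$ the weight $\ov c$ occurs at most once, and only in degree zero. By Nakayama's lemma, $1_{\ov c}R'1_{\ov d}$ is generated over $A_{\ov d}$ by one element of degree zero. So our subquotient is a quotient of $\bU_{\ov d}$, and for $\ov c\le\ov d$ the characters show that it equals $\bU_{\ov d}$.

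To get the flag, start from $\Theta=\{\be:\be_+\ndom\ov c_+\}$ and add the elements of $S_m\ov c$ one at a time, from the top down.
\end{proof}

\begin{thm}\label{thm:FMO}
Let $\bM_{\ov d}=(\gr_{\ov d}\Gamma(L_{\ov n}))1_{\ov d}$. Then $\gr_{\ov d}\Gamma(L_{\ov n})\simeq\bM_{\ov d}\otimes_{A_{\ov d}}\bU_{\ov d}$. The module $\bM_{\ov d}$ is zero if $\ell(\ov d)>n$, and is a quotient of $\bW_{\hb(\ov d,0)}$ otherwise. It is free over $A_{\ov d}$, and
\[
\ch(\bM_{\ov d}\otimes_{A_{\ov d}}\kk)=\sum_{\al:\ \hb^\tau(\al)\le\ov d}q^{\omega^\tau(\al)}a_\al(x;q).
\]
\end{thm}

\begin{proof}
By Remark~\ref{rem:total}, the right module $\Gamma(L_{\ov n})$ has a finite $\bW^{op}$-flag compatible with the left weights. By the transpose of Theorem~\ref{thm:right}, the multiplicity of $\bW^{op}_{\ov c}$ in it, counted with degrees and left weights, is $\sum_{\hb^\tau(\al)=\ov c}q^{\omega^\tau(\al)}a_\al(x;q)$. Lemma~\ref{lem:U} refines this flag to a $\bU$-flag, in which the multiplicity of $\bU_{\ov d}$ is the sum in the theorem.

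By Lemmas~\ref{lem:flag} and~\ref{lem:U}, the module $\gr_{\ov d}\Gamma(L_{\ov n})$ has a flag formed by these copies of $\bU_{\ov d}$. It is their direct sum, because $\bU_{\ov d}$ is projective over $\tau_{\{\ov c\not\preceq\ov d\}}R$. For such a direct sum the multiplication map from $\bM_{\ov d}\otimes_{A_{\ov d}}\bU_{\ov d}$ is bijective, and $\bM_{\ov d}$ is free with the stated fibre. Lastly, $\bM_{\ov d}$ is a quotient of the module computed in Proposition~\ref{prop:top}.
\end{proof}

On characters this extends \eqref{eq:MN} to every periodic staircase:
\[
\prod_{(i,j)\in\bY_{\ov n}}\frac1{1-x_iy_j}
=\sum_{\hb^\tau(\al)\le\ov d}q^{\omega^\tau(\al)}\,c_{\ov d}(q)\,a_\al(x;q)\,E_{\ov d}(y;q^{-1},\infty).
\]

\section{Closures of Iwahori orbits}\label{sec:orbits}

Let $\kk$ be algebraically closed. Consider a matrix of rank $r\ge1$ in $\Mat_{n\times m}(\kk((z)))$. As in the proof of Lemma~\ref{lem:dom}, the groups $I_n$ and $I_m$ move its column space and its row space to coordinate subspaces. By the Iwahori--Bruhat decomposition of $GL_r(\kk((z)))$, its double orbit therefore contains a matrix
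\[
w=\iota\,\rho^c s_{i_1}\cdots s_{i_t}\,\pi .
\]
Here $\iota:\kk^r\to\kk^n$ and $\pi:\kk^m\to\kk^r$ are an order-preserving coordinate inclusion and projection. The middle factor is a reduced expression in the extended affine Weyl group of $GL_r$. The spaces
\[
L_0=H_n\iota\rho^c,\qquad L_k=H_r+\kk v_{i_k+1,i_k}\quad(1\le k\le t),\qquad L_{t+1}=\pi H_m
\]
are periodic staircases. Let $\hb_0,\dots,\hb_{t+1}$ be their half-bubble-sorts on affine weights, and put $\hb_Z=\hb_0\circ\dots\circ\hb_{t+1}$. The value $\hb_Z(\ov d,b)$ is defined exactly when $\ell(\ov d)\le r$.

Choose a periodic staircase $L_{\ov n}$ containing the product $L_0\cdots L_{t+1}$. Let $Z$ be the Zariski closure of $I_nwI_m$ in the completion of $L_{\ov n}$. Let $\Gamma(Z)\subset\Gamma(L_{\ov n})$ be the annihilator of the ideal of polynomials vanishing on $Z$. We need an embedding property of Weyl modules; for simple Lie algebras in characteristic zero, compare \cite{Ka}.

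\begin{lem}\label{lem:inj}
Let $\ov d$ have fewer than $n$ entries, all positive, and let $\la=\ov d_+$. Let the $p_j$ be distinct modulo $n$, and let $p_j\le p'_j$ for all $j$. Then $\tau_\la T(\ov p,\ov d)\to\tau_\la T(\ov p',\ov d)$ is injective.
\end{lem}

\begin{proof}
Increasing $\ov p'$ only strengthens the claim. So it suffices to treat $p'_j=p_j+s$ for all $j$, and by iteration we may take $s=1$. Some class modulo $n$ is free. Going backwards around the circle from this class, we can raise the $p_j$ one at a time, each into a free class. It remains to treat one such step.

Twisting by a power of $\rho$ commutes with $\tau_\la$, so we may assume that the step raises $p_j=1$ to $2$. Put $T=T(\ov p,\ov d)$. By \eqref{eq:step}, the inclusion is the natural map $T\to\cD_1T$. The module $W=\tau_\la T$ is a shifted Weyl module, so it has a $\bD$-flag. Hence $W\to\cD_1W$ is injective and $\cD_1W$ is $\la$-bounded. By naturality, this injection factors through $W\to\tau_\la\cD_1T$.
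\end{proof}

\begin{thm}\label{thm:orbits}
If $\ell(\ov d)\le r$, then $\gr^r_\bd\hG(Z)\simeq\bW_{\hb_Z(\bd)}\otimes\bK^{op}_\bd$. Otherwise $\gr^r_\bd\hG(Z)=0$.
\end{thm}

\begin{proof}
Consider the multiplication map
\[
\mu:\ B=\Gamma(L_0)\otimes_{R_r}\Gamma(L_1)\otimes_{R_r}\dots\otimes_{R_r}\Gamma(L_{t+1})\longrightarrow\Gamma(L_{\ov n}).
\]
The annihilator of its image consists of the polynomials vanishing on all products $g_0\cdots g_{t+1}$ with $g_k\in L_k$. The completions of the $L_k$ contain the dense open subsets $I_n\iota\rho^c$, $I_rs_{i_k}I_r$ and $\pi I_m$, whose product is $I_nwI_m$. So the image of $\mu$ is $\Gamma(Z)$. We show that $\widehat B$ has the required subquotients, and then that $\mu$ is injective.

For any right module $Y$ one has $Y\otimes_{R_r}\bW_\al=(\tau_{\al_+}Y)1_\al$. Suppose that $Y$ has a $\bK^{op}$-flag, and write it as a quotient of a projective module. Then Lemma~\ref{lem:flag} gives $\Tor_1^{R_r}(Y,\bW_\al)=0$. Take $Y=\Gamma(L_k)$ with $k\le t$, and use Proposition~\ref{prop:top}. We see that $\Gamma(L_k)\otimes_{R_r}-$ takes a finite flag with subquotients $\bW_\ba$ to a flag with subquotients $\bW_{\hb_k(\ba)}$.

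Apply these functors to the filtration of $\hG(L_{t+1})$ from Remark~\ref{rem:total}. They take $\cF^\Theta\hG(L_{t+1})$ to $\cF^\Theta\widehat B$. So the resulting filtration of $\widehat B$ is finite on each right affine weight space, and its nonzero subquotients are $\bW_{\hb_Z(\bd)}\otimes\bK^{op}_\bd$ with $\ell(\ov d)\le r$. This holds for every total order refining $\prec$. Taking one in which $\{\bc\preceq\bd\}$ is a lower set, we obtain the stated formula for $\gr^r_\bd\widehat B$.

To prove injectivity we may assume that $n>r$. Indeed, if we add a zero row to $w$, then $B$ becomes the sum of those left weight spaces of the new bimodule whose last coordinate is zero, and $\mu$ is the restriction of the new map.

The map $\mu$ respects the filtrations. On the $\bd$-th subquotients it has the form $\varphi\otimes\mathrm{id}$, where $\varphi$ is its restriction to the right weight $\bd$. By Proposition~\ref{prop:top}, the generator of $\bW_{\hb_Z(\bd)}$ is represented by a tensor product of monomials, each having at most one factor in each row and each column. Their product has the same property, so it equals $\prod_{d_j>0}v_{p_j,j}^{(d_j)}$ for some $p_j\le n_j$ that are distinct modulo $n$. Up to a shift, $\varphi$ is therefore the map $\tau_\la T(\ov p,\ov d)\to\tau_\la T(\ov n,\ov d)$ induced by the inclusion, where $\la=\ov d_+$. It is injective by Lemma~\ref{lem:inj}. Hence $\mu$ is injective, and $B\simeq\Gamma(Z)$.
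\end{proof}

\appendix
\section{Examples}\label{sec:ex}

\subsection{Polynomial matrices}
Let $n_1=\dots=n_m=n$, so that $L_{\ov n}=\Mat_{n\times m}[z]$. Then $\omega(\ov d)=0$, and $\hb(\ov d)$ is the non-decreasing composition with the same nonzero entries as $\ov d$. The sum of $a^{\ov d}(y;q)$ over an orbit $S_m\la$ is the $q$-Whittaker polynomial $E_{w_0\la}(y;q,0)$. So Corollary~\ref{cor:Cauchy} becomes the Cauchy identity for $q$-Whittaker polynomials.

\subsection{The Iwahori algebra}
Let $m=n$ and $n_j=j$, so that $L_{\ov n}=H_n$. Both parking rules are the identity, and the subquotients in Theorem~\ref{thm:right} are $\bW_\bd\otimes\bK^{op}_\bd$. The fibre in Theorem~\ref{thm:FMO} has the character $\sum_{\al\le\ov d}a_\al(x;q)=E_{\ov d}(x;q,0)$, as in \cite{FMO2}.

\subsection{A composition that is not admissible}
Let $m=n=2$, $\ov n=(1,1)$ and $N=2$. The compositions $(2,0)$ and $(0,2)$ both have $\hb=(2,0)$ and $\omega=0$. The composition $(1,1)$ does not contribute to the finite identity. Here it has $\hb=(1,1)$ and $\omega=1$. One finds
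\begin{gather*}
a^{(2,0)}=y_1^2+y_1y_2,\qquad a^{(0,2)}=y_2^2+qy_1y_2,\qquad a^{(1,1)}=y_1y_2,\\
\kappa_{(2,0)}=\frac{x_1^2+q(1+q)x_1x_2+q^2x_2^2}{(1-q)(1-q^2)},\qquad \kappa_{(1,1)}=\frac{x_1x_2}{1-q}.
\end{gather*}
The coefficient of $y_1y_2$ in Corollary~\ref{cor:Cauchy} is the identity
\[
\Bigl(\frac{x_1+qx_2}{1-q}\Bigr)^2=(1+q)\,\kappa_{(2,0)}+q\,\kappa_{(1,1)} .
\]
It comes from a flag of $V_1\otimes V_1$ with subquotients $\bW_{(2,0)}$, $\bW_{(2,0)}\langle1\rangle$ and $\bW_{(1,1)}\langle1\rangle$.

\begin{thebibliography}{FKMO}

\bibitem[AE]{AE} O.~Azenhas, A.~Emami, \emph{An analogue of the Robinson--Schensted--Knuth correspondence and non-symmetric Cauchy kernels for truncated staircases}, European J. Combin. 46 (2015), 16--44.

\bibitem[AGL]{AGL} O.~Azenhas, T.~Gobet, C.~Lecouvey, \emph{Non symmetric Cauchy kernel, crystals and last passage percolation}, Tunisian J. Math. 6 (2024), 249--297.

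\bibitem[BK]{BK} M.~Brion, S.~Kumar, \emph{Frobenius splitting methods in geometry and representation theory}, Birkh\"auser, 2005.

\bibitem[De]{De} V.~Deodhar, \emph{A splitting criterion for the Bruhat orderings on Coxeter groups}, Comm. Algebra 15 (1987), 1889--1894.

\bibitem[Fa]{Fa} G.~Faltings, \emph{Algebraic loop groups and moduli spaces of bundles}, J. Eur. Math. Soc. 5 (2003), 41--68.

\bibitem[FKM]{FKM} E.~Feigin, A.~Khoroshkin, Ie.~Makedonskyi, \emph{Cauchy identities for staircase matrices}, arXiv:2411.03117.

\bibitem[FKM1]{FKM1} E.~Feigin, A.~Khoroshkin, Ie.~Makedonskyi, \emph{Duality theorems for current groups}, Israel J. Math. 248 (2022), 441--479.

\bibitem[FKM2]{FKM2} E.~Feigin, A.~Khoroshkin, Ie.~Makedonskyi, \emph{Parahoric Lie algebras and parasymmetric Macdonald polynomials}, arXiv:2311.12673.

\bibitem[FKMO]{FKMO} E.~Feigin, A.~Khoroshkin, Ie.~Makedonskyi, D.~Orr, \emph{Peter--Weyl theorem for Iwahori groups and highest weight categories}, arXiv:2307.02124.

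\bibitem[FMO1]{FMO1} E.~Feigin, Ie.~Makedonskyi, D.~Orr, \emph{Generalized Weyl modules and nonsymmetric $q$-Whittaker functions}, Adv. Math. 330 (2018), 997--1033.

\bibitem[FMO2]{FMO2} E.~Feigin, Ie.~Makedonskyi, D.~Orr, \emph{Nonsymmetric $q$-Cauchy identity and representations of the Iwahori algebra}, arXiv:2303.00241.

\bibitem[HHL]{HHL} J.~Haglund, M.~Haiman, N.~Loehr, \emph{A combinatorial formula for nonsymmetric Macdonald polynomials}, Amer. J. Math. 130 (2008), 359--383.

\bibitem[Ja]{Ja} J.~C.~Jantzen, \emph{Representations of algebraic groups}, 2nd ed., Amer. Math. Soc., 2003.

\bibitem[vdK]{vdK} W.~van der Kallen, \emph{Longest weight vectors and excellent filtrations}, Math. Z. 201 (1989), 19--31.

\bibitem[Ka]{Ka} S.~Kato, \emph{Demazure character formula for semi-infinite flag varieties}, Math. Ann. 371 (2018), 1769--1801.

\bibitem[KhM]{KhM} A.~Khoroshkin, Ie.~Makedonskyi, \emph{Bubble sort and Howe duality for staircase matrices}, arXiv:2502.21184.

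\bibitem[Las]{Las} A.~Lascoux, \emph{Double crystal graphs}, in: Studies in memory of Issai Schur, Birkh\"auser, 2003.

\bibitem[Ma]{Ma} O.~Mathieu, \emph{Formules de caract\`eres pour les alg\`ebres de Kac--Moody g\'en\'erales}, Ast\'erisque 159--160 (1988).

\bibitem[MN]{MN} K.~Mimachi, M.~Noumi, \emph{A reproducing kernel for nonsymmetric Macdonald polynomials}, Duke Math. J. 91 (1998), 621--634.

\bibitem[PR]{PR} G.~Pappas, M.~Rapoport, \emph{Twisted loop groups and their affine flag varieties}, Adv. Math. 219 (2008), 118--198.

\bibitem[Pe]{Pe} L.~Pena, \emph{Cauchy identities for skew Ferrers shapes via RSK and keys}, arXiv:2609.15852.

\bibitem[Sa]{Sa} Y.~Sanderson, \emph{On the connection between Macdonald polynomials and Demazure characters}, J. Algebraic Combin. 11 (2000), 269--275.

\end{thebibliography}
\end{document}
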